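\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\setenumerate{label={\textup{(\alph*)}}, ref=(\alph*)}

\title{Arithmetic secret sharing over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
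Over a fixed finite field, towers of curves give secret sharing schemes with strong multiplication whose share size does not depend on the number $n$ of players. For black-box schemes, which are given by integer matrices and work over all rings at once, the best known size has been $O(\log n)$. We remove the logarithm. For every $\varepsilon>0$ there is a black-box scheme with strong multiplication which tolerates $(1/3-\varepsilon)n$ corrupt players and shares $n$ secrets using $O(1/\varepsilon)$ ring elements per player. At the exact threshold, where logarithmic size is unavoidable, one can share $\log n$ secrets at constant rate. The schemes come from Golod--Shafarevich towers of tame coverings of the projective line, branched at roots of unity. The bad primes of such a tower can be kept away from any given finite set, and two towers then suffice to cover $\Spec\Z$.
\end{abstract}

\maketitle

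\section{Introduction}

Let $\Lambda$ be a commutative ring, and let $n,t,r,k,d$ be positive integers with $d\ge2$ and $dt<r\le n$. We call
\[
\gamma:=r-dt
\]
the \emph{gap}. An arithmetic secret sharing scheme (compare \cite{CDM,CCX12}), or briefly a \emph{sharing}, of type $(n,t,r,k;d)$ and \emph{size} $c$ over $\Lambda$ consists of a finitely generated projective $\Lambda$-module $L$ and linear maps
\[
\sigma=(\sigma_1,\dots,\sigma_k):L\to\Lambda^k,\qquad \tau_1,\dots,\tau_n:L\to\Lambda^c
\]
with the following two properties.
\begin{itemize}
\item[(P)] For every $I\subseteq\{1,\dots,n\}$ with $|I|\le t$, the map $\sigma$ sends $L_I:=\bigcap_{i\in I}\ker\tau_i$ onto $\Lambda^k$.
\item[(R)] For every $J\subseteq\{1,\dots,n\}$ with $|J|\ge r$ and every $j\le k$, there are $d$-linear forms $\lambda_i$ on $\Lambda^c$, for $i\in J$, such that for all $f_1,\dots,f_d\in L$
\begin{equation}\label{eq:R}
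\sigma_j(f_1)\cdots\sigma_j(f_d)=\sum_{i\in J}\lambda_i(\tau_if_1,\dots,\tau_if_d).
\end{equation}
\end{itemize}
One thinks of $\sigma(f)$ as a vector of $k$ secrets and of $\tau_i(f)$ as the share of the $i$-th player. Then (P) says that $t$ players learn nothing, and (R) says that any $r$ players obtain the product of $d$ secrets as a sum of terms which they compute individually. The case $d=2$, $r=n-t$ is called \emph{strong multiplication}. It is the property on which perfectly secure computation against $t$ malicious players is built \cite{BGW,CDM}.

A sharing over $\Z$ is called \emph{black-box}: the same integer matrices can be used over every ring, commutative or not (Remark~\ref{rem:blackbox}). The problem addressed here is whether black-box sharings with strong multiplication can have bounded size while $t$ is a constant fraction of $n$. They can, and more precisely we have the following.

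\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that for every type $(n,t,r,k;d)$ there is a sharing over $\Z$ of this type and of size
\[
c\le Cd^2\Bigl(\frac k\gamma+\min\Bigl\{\frac n\gamma,\ \log_2n\Bigr\}\Bigr).
\]
The forms $\lambda_i$ in \textup{(R)} can be chosen symmetric.
\end{Theorem}

Every sharing over $\Z$ has size at least $\max\{k/\gamma,\log_2(n/2\gamma)\}$ (Proposition~\ref{prop:lower}). So for fixed $d$ and $\varepsilon>0$, Theorem~\ref{thm:main} is optimal up to a constant factor in each of the ranges $\gamma\ge\varepsilon n$, $\gamma\le n^{1-\varepsilon}$ and $k\ge\gamma\log_2n$.

\begin{Corollary}\label{cor:main}
Black-box sharings with strong multiplication exist
\begin{enumerate}
\item\label{cor:a} of size $O(1/\varepsilon)$, for $t\le(1/3-\varepsilon)n$ and $k\le n$;
\item\label{cor:b} of size $O(\log n)$, for $t<n/3$ and $k\le\log_2n$;
\item\label{cor:c} of size $1$, for all large $n$ and suitable $t,k\ge\eta n$, where $\eta>0$ is an absolute constant.
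\end{enumerate}
\end{Corollary}

\medskip

Over a fixed finite field, bounded size was achieved by Chen and Cramer \cite{CC} using algebraic geometry codes, and size $1$ over every finite field by Cascudo, Chen, Cramer and Xing \cite{CCCX}. The analogue of \ref{cor:b} is due to Cascudo, Cramer, Xing and Yuan \cite{CCXY}. Cramer, Rambaud and Xing \cite{CRX} obtained bounded size over $\Z/p^a\Z$ by lifting curves $p$-adically. All these schemes depend on the prime $p$.

Black-box sharing goes back to Desmedt and Frankel \cite{DF}. Cramer and Fehr \cite{CF} reached size $O(\log n)$ for one secret, and Cramer, Fehr, Ishai and Kushilevitz \cite{CFIK} obtained strong multiplication at the same size. Cramer and Xing \cite{CX} constructed black-box schemes of bounded size with a linear gap, but without the multiplication property; see also \cite{ANP}. To our knowledge, no bound $o(\log n)$ was known for black-box schemes with strong multiplication and linear $t$, even for a single secret.

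\medskip

The difficulty is that \eqref{eq:R} has to be an identity over $\Z$. If one lifts schemes over the rings $\Z/p^a\Z$ by the Chinese remainder theorem, one obtains only a congruence. We use instead curves over a fixed number ring which have linearly many disjoint sections, relative to the genus. Towers in characteristic $0$ in which a rational point splits completely were sought since \cite{FKV}. They were recently constructed with the Golod--Shafarevich inequality by Keller and Pagano \cite{KP} and by Chenal \cite{Chenal}; see also \cite{Steklov}. We use the same inequality and claim no novelty for this method. What we need in addition is that every prime be a prime of good reduction for one of finitely many towers. This is achieved by branching at the $m$-th roots of unity, with $\varphi(m)/m$ small.

\medskip

Section~\ref{sec:sharings} reduces Theorem~\ref{thm:main} to a problem over localized cyclotomic rings. The curves are constructed in Section~\ref{sec:curves}, and the facts on their linear systems that we need are collected in Section~\ref{sec:linear}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:comments} describes what remains open.

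\section{Sharings and change of rings}\label{sec:sharings}

The type $(n,t,r,k;d)$ is fixed in this section. We call a sharing \emph{symmetric} if all the forms $\lambda_i$ can be chosen symmetric. The size of a sharing can always be increased, by padding the shares with zeros.

\begin{Remark}\label{rem:blackbox}
By (P), for each $I$ with $|I|\le t$ there is a linear map $\Lambda^k\to L_I$ which is a section of $\sigma$. Hence (P) is preserved by extension of scalars, and so is (R).

Let now $\Lambda=\Z$ and let $R$ be a finite associative ring. To share $s\in R^k$, choose $f\in L\otimes R$ uniformly among the elements with $\sigma(f)=s$, and give $\tau_i(f)\in R^c$ to the $i$-th player. Translating $f$ by the section above shows that the joint distribution of $t$ shares does not depend on $s$. Equation \eqref{eq:R} is an identity in $(L^\vee)^{\otimes d}$. It therefore remains true over $R$, if all products are taken in the order $f_1,\dots,f_d$.
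\end{Remark}

\begin{Lemma}\label{lem:secret}
If $|J_1|=t+\gamma$, then $\sigma$ is a linear function of the $\tau_i$ with $i\in J_1$.
\end{Lemma}

\begin{proof}
Choose pairwise disjoint sets $J_2,\dots,J_d$ of $t$ players in the complement of $J_1$. This is possible since $t+\gamma+(d-1)t=r\le n$. For $2\le a\le d$, use (P) to choose $f_a\in L_{J_a}$ with $\sigma(f_a)=(1,\dots,1)$. In \eqref{eq:R} for $J=J_1\cup\dots\cup J_d$, the left side is $\sigma_j(f_1)$, and the terms with $i\notin J_1$ vanish.
\end{proof}

\begin{Lemma}\label{lem:restriction}
Let $A$ be a commutative $\Lambda$-algebra which is free of rank $v$, with a basis containing $1$. A symmetric sharing of size $c$ over $A$ yields a symmetric sharing of size $vc$ over $\Lambda$.
\end{Lemma}

\begin{proof}
Put $L':=\sigma^{-1}(\Lambda^k)$. As $\sigma$ is surjective, $L'\cong\Lambda^k\oplus\ker\sigma$ is finitely generated and projective over $\Lambda$. Restrict $\sigma$ and the $\tau_i$ to $L'$, and identify $A^c$ with $\Lambda^{vc}$. Property (P) is inherited. For (R), compose the $\lambda_i$ with a $\Lambda$-linear map $A\to\Lambda$ sending $1$ to $1$.
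\end{proof}

The next lemma is the device of coprime denominators from \cite{CF}, adapted to products.

\begin{Lemma}\label{lem:gluing}
Let $N_1,\dots,N_q$ be positive integers with greatest common divisor $1$. Assume that for each $\alpha$ there is a symmetric sharing of size $c_\alpha$ over $\Z[1/N_\alpha]$. Then there is a symmetric sharing of size $\sum_\alpha c_\alpha$ over $\Z$.
\end{Lemma}

\begin{proof}
Consider first one sharing $(L,\sigma,\tau_i)$ of size $c$ over $\Lambda=\Z[1/N]$. Since $\Lambda$ is a principal ideal domain, we may write $L=\Lambda^k\oplus\Lambda^v$, with $\sigma$ the first projection. By (P), for each $I$ with $|I|\le t$ there is a matrix $M_I$ over $\Lambda$ such that $\tau_i(s,M_Is)=0$ for all $i\in I$ and $s\in\Lambda^k$. Fix symmetric forms $\lambda_i$ for each pair $(J,j)$ in (R). Let $Q$ be a power of $N$ which clears the denominators of all the $\tau_i$, $M_I$ and $\lambda_i$. Define
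\[
\tau'_i:\Z^k\oplus\Z^v\to\Z^c,\qquad \tau'_i(s,\rho):=Q\,\tau_i(Qs,\rho).
\]
For $i\in I$ and $s\in\Z^k$ we have $QM_Is\in\Z^v$ and
\begin{equation}\label{eq:weakP}
\tau'_i(s,QM_Is)=0.
\end{equation}
The forms $Q\lambda_i$ are integral. For $f_1,\dots,f_d\in\Z^k\oplus\Z^v$ they satisfy
\begin{equation}\label{eq:weakR}
\sum_{i\in J}Q\lambda_i(\tau'_if_1,\dots,\tau'_if_d)=Q^{2d+1}\sigma_j(f_1)\cdots\sigma_j(f_d).
\end{equation}

Do this for each $\alpha$, obtaining $v_\alpha$, $Q_\alpha$ and $\tau'_{i,\alpha}$. On $\Z^k\oplus\bigoplus_\alpha\Z^{v_\alpha}$ let the secret be the first component, and let the $i$-th share of $(s,(\rho_\alpha)_\alpha)$ be $(\tau'_{i,\alpha}(s,\rho_\alpha))_\alpha$. Then (P) follows from \eqref{eq:weakP}, as the $\rho_\alpha$ can be chosen separately. The integers $Q_\alpha^{2d+1}$ generate the unit ideal, so an integral combination of the identities \eqref{eq:weakR} gives (R), with symmetric forms.
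\end{proof}

For $m\ge1$ let $\zeta_m$ be a primitive $m$-th root of unity, and write
\[
A_m:=\Z[\zeta_m,1/m].
\]
This is a Dedekind ring, free over $\Z[1/m]$ with basis $1,\zeta_m,\dots,\zeta_m^{\varphi(m)-1}$. Lemmas~\ref{lem:restriction} and~\ref{lem:gluing} give the form in which Theorem~\ref{thm:main} will be proved.

\begin{Corollary}\label{cor:reduction}
Let $(m_\alpha,\Delta_\alpha)$ be finitely many pairs of positive integers such that the products $m_\alpha\Delta_\alpha$ have greatest common divisor $1$. If there is a symmetric sharing of size $c_\alpha$ over $A_{m_\alpha}[1/\Delta_\alpha]$ for each $\alpha$, then there is a symmetric sharing of size $\sum_\alpha\varphi(m_\alpha)c_\alpha$ over $\Z$.
\end{Corollary}

\section{Curves with many disjoint sections}\label{sec:curves}

\begin{Definition}
A \emph{$w$-pointed curve} over a Dedekind ring $A$ is a smooth projective morphism $Y\to\Spec A$ whose fibres are geometrically connected curves, together with $w$ pairwise disjoint sections. We require that the completion of $\OO_Y$ along each section be isomorphic to $A[[x]]$, with the section given by $x=0$.
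\end{Definition}

\begin{Theorem}\label{thm:tower}
Let $M$ be a positive integer. There are an integer $m$ prime to $M$ and a prime $\ell\mid m$ such that, for every $\nu\ge0$, there is an $\ell^\nu$-pointed curve over $A_m$ of genus at most $m\ell^\nu$.
\end{Theorem}

We use the following three results.

\begin{Theorem}[Golod--Shafarevich, {\cite[(3.9.7)]{NSW}}]\label{thm:GS}
If $\Gamma$ is a nontrivial finite $\ell$-group, then $\dim H^2(\Gamma,\F_\ell)>\frac14(\dim H^1(\Gamma,\F_\ell))^2$.
\end{Theorem}

\begin{Theorem}[Ferrero--Washington, \cite{FW}, {\cite[Thm.~7.15, Prop.~13.23]{Washington}}]\label{thm:FW}
The $\ell$-rank of the class group is bounded in the layers of the cyclotomic $\Z_\ell$-extension of an abelian number field.
\end{Theorem}

\begin{Theorem}[Abhyankar's lemma, {\cite[Cor.~2.3.4]{GM}}]\label{thm:Abh}
Let $X$ be a regular noetherian scheme and $D\subseteq X$ a regular divisor. Let $V\to X\setminus D$ be a finite \'etale covering, tamely ramified at the generic points of $D$. \'Etale locally around a point of $D$, where $D$ has the equation $z=0$, the normalization of $X$ in $V$ is a disjoint union of coverings $y^e=z$ with $e$ invertible.
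\end{Theorem}

Cohomology of schemes is \'etale cohomology. The first step is to make the cohomology of the base ring small compared with $m$.

\begin{Lemma}\label{lem:base}
Let $\ell$ be a prime not dividing $M$. There is an integer $m\ge5$, divisible by $\ell$ and prime to $M$, such that the numbers $h_i:=\dim H^i(\Spec A_m,\F_\ell)$ satisfy $h_2\le h_1\le m/6$.
\end{Lemma}

\begin{proof}
The product of the numbers $1-1/p$ over all primes diverges to $0$. So there is an integer $m_0$ prime to $\ell M$ with $\varphi(m_0)\le m_0/4$. Let $m=m_0\ell^a$ with $a\ge2$, and put $K=\Q(\zeta_m)$, $A=A_m$. Let $S$ be the set of primes of $K$ dividing $m$, and let $\kappa$ be the $\ell$-rank of the finite group $\Pic A$.

As $\mu_\ell\cong\F_\ell$ over $A$, the Kummer sequence gives exact sequences
\begin{gather*}
0\to A^\times/\ell\to H^1(\Spec A,\F_\ell)\to(\Pic A)[\ell]\to0,\\
0\to(\Pic A)/\ell\to H^2(\Spec A,\F_\ell)\to(\Br A)[\ell]\to0.
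\end{gather*}
The field $K$ is totally complex. By the unit theorem, $A^\times$ is the product of a cyclic group of order divisible by $\ell$ and a free abelian group of rank $\varphi(m)/2+|S|-1$. By class field theory, $\Br A\cong(\Q/\Z)^{|S|-1}$. Hence
\[
h_1=\varphi(m)/2+|S|+\kappa,\qquad h_2=|S|-1+\kappa.
\]

As $a$ varies, $K$ runs through the layers of the cyclotomic $\Z_\ell$-extension of $\Q(\zeta_{m_0\ell^2})$. Every finite prime is finitely decomposed in this extension, so $|S|$ is bounded. Since $\Pic A$ is a quotient of the class group of $K$, Theorem~\ref{thm:FW} shows that $\kappa$ is bounded. Finally $\varphi(m)\le m/4$. Thus $h_1\le m/8+O(1)$ as $a\to\infty$, and any sufficiently large $a$ will do.
\end{proof}

Fix $\ell$ and $m$ as in Lemma~\ref{lem:base}, and write $A=A_m$, $K=\Q(\zeta_m)$. The subscheme $Z\subseteq\A^1_A$ defined by $x^m=1$ is \'etale over $A$, and is the disjoint union of $m$ sections. Put $U:=\A^1_A\setminus Z$, and let $o:\Spec A\to U$ be the section $x=0$. We take base points on this section. Let $\Pi$ and $\Pi_0$ be the maximal pro-$\ell$ quotients of $\pi_1(U)$ and $\pi_1(\Spec A)$. Let $\mathcal N\subseteq\Pi$ be the closed normal subgroup generated by $o_*\Pi_0$, and put
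\[
\Gamma:=\Pi/\mathcal N.
\]
The finite quotients of $\Gamma$ correspond to the connected Galois \'etale coverings of $U$ of $\ell$-power degree which split completely over $o$.

\begin{Proposition}\label{prop:infinite}
The group $\Gamma$ is infinite.
\end{Proposition}

\begin{proof}
All cohomology groups have coefficients in $\F_\ell$. We have
\[
H^1(\Gamma)=\ker\bigl(o^*:H^1(U)\to H^1(\Spec A)\bigr).
\]
For $\zeta^m=1$, the function $1-\zeta x$ is a unit on $U$ with value $1$ along $o$, so its Kummer class lies in this kernel. These $m$ classes are linearly independent, as one sees from the valuations along the components of $Z$. Hence $\dim H^1(\Gamma)\ge m$.

Since $\ell$ is invertible in $A$, homotopy invariance and purity for the smooth pair $(Z,\A^1_A)$ (\cite[VI, \S4, \S5]{Milne}) give an exact sequence
\[
H^2(\Spec A)\to H^2(U)\to H^1(Z)=H^1(\Spec A)^{\oplus m}.
\]
Thus $\dim H^2(U)\le h_2+mh_1$. The maximal pro-$\ell$ covering of $U$ has trivial $H^1$. By the Hochschild--Serre spectral sequence, $H^2(\Pi)$ therefore injects into $H^2(U)$.

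The pro-$\ell$ group $\Pi_0$ is generated by $h_1$ elements. A $\Pi$-invariant character of $\mathcal N$ is determined by its values on their images, so $\dim H^1(\mathcal N)^\Pi\le h_1$. The exact sequence $H^1(\mathcal N)^\Pi\to H^2(\Gamma)\to H^2(\Pi)$ now yields
\[
\dim H^2(\Gamma)\le h_1+h_2+mh_1\le\frac{(m+2)m}6<\frac{m^2}4.
\]
By Theorem~\ref{thm:GS}, $\Gamma$ cannot be finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
An infinite pro-$\ell$ group has a quotient of order $\ell^\nu$ for every $\nu$. By Proposition~\ref{prop:infinite}, there is thus a connected Galois \'etale covering $V\to U$ of degree $\ell^\nu$ which splits completely over $o$. The scheme $V$ is regular and connected, hence integral. So $V_K$ is connected. It has a $K$-point, hence is geometrically connected.

Let $Y$ be the normalization of $\PP^1_A$ in $V$. It is finite over $\PP^1_A$, hence projective over $A$. The divisor $D:=\PP^1_A\setminus U$ is the disjoint union of $m+1$ sections. Its generic points have characteristic $0$, so $V$ is tamely ramified there. We apply Theorem~\ref{thm:Abh} with $z=x-\zeta$ or $z=1/x$. As $z$ is a relative coordinate on $\PP^1_A$, each covering $y^e=z$ is smooth over $A$. Therefore $Y$ is smooth over $A$.

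The Stein factorization of $Y\to\Spec A$ is finite \'etale over $A$, and it has degree $1$ at the generic point. So all fibres of $Y$ are geometrically connected. The Hurwitz formula for $Y_K\to\PP^1_K$ gives $2g-2\le\ell^\nu(m-1)$ for the genus $g$, whence $g\le m\ell^\nu$.

The inverse image of $o$ consists of $\ell^\nu$ disjoint sections. The map $Y\to\PP^1_A$ is \'etale along each of them, so it identifies the completion along each section with $A[[x]]$.
\end{proof}

\begin{Corollary}\label{cor:two}
There are coprime integers $m_1,m_2$ and an integer $B\ge\max\{m_1,m_2\}$ with the following property. For $m\in\{m_1,m_2\}$ and every $w\ge1$, there is a $w$-pointed curve over $A_m$ of genus at most $Bw$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:tower} with $M=1$ to get $(m_1,\ell_1)$, and with $M=m_1$ to get $(m_2,\ell_2)$. Put $B=\max\{\ell_1m_1,\ell_2m_2\}$. For each of the two pairs $(m,\ell)$, choose $\nu$ with $w\le\ell^\nu<\ell w$ and forget the superfluous sections.
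\end{proof}

\section{Linear systems and polynomials}\label{sec:linear}

From now on $m_1,m_2,B$ are as in Corollary~\ref{cor:two}, and $A$ is one of the rings $A_{m_1}$, $A_{m_2}$. Let $Y$ be a pointed curve of genus $g$ over $A$, and let $P_0$ be one of its marked sections. For $b\ge0$ put
\[
L(b):=H^0(Y,\OO_Y(bP_0)).
\]
This $A$-module is finitely generated and torsion free, hence projective. A product of $d$ elements of $L(b)$ lies in $L(db)$. If $E$ is an effective divisor supported on the other marked sections, there is a restriction map $L(b)\to H^0(E,\OO_E)$. Its target is a product of rings of the form $A[x]/(x^u)$, and is free over $A$ of rank $\deg E$.

\begin{Lemma}\label{lem:RR}
Let $b$ and $E$ be as above.
\begin{enumerate}
\item\label{RR:a} If $b\ge\deg E+2g-1$, then $L(b)\to H^0(E,\OO_E)$ is surjective.
\item\label{RR:b} If $b<\deg E$, then $L(b)\to H^0(E,\OO_E)$ is a split injection. In particular, every linear form on $L(b)$ extends to $H^0(E,\OO_E)$.
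\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The line bundle $\OO_Y(bP_0-E)$ has degree at least $2g-1$ on every fibre, so its $H^1$ vanishes on every fibre. By cohomology and base change, $H^1(Y,\OO_Y(bP_0-E))=0$.

(b) Let $\mathfrak p$ be a maximal ideal of $A$. As $Y$ is flat over $A$ and $A_\mathfrak p$ is a discrete valuation ring, $L(b)/\mathfrak pL(b)$ injects into $H^0(Y_\mathfrak p,\OO(bP_0))$. The fibre $Y_\mathfrak p$ is an integral curve, on which $bP_0-E$ has negative degree. So $H^0(Y_\mathfrak p,\OO(bP_0))$ injects into $H^0(E_\mathfrak p,\OO_{E_\mathfrak p})$. Thus our map of finitely generated projective modules is injective modulo every maximal ideal. It is therefore injective with projective cokernel.
\end{proof}

Part \ref{RR:b} is the reason for insisting on good reduction: it uses that every fibre is integral.

Write $*$ for the coordinatewise product on $A^k$. The next statement provides a reverse multiplication-friendly embedding in the sense of \cite{CCXY,EHLXY}, where such maps are constructed over finite fields and Galois rings.

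\begin{Lemma}\label{lem:RMFE}
For all $k\ge1$ and $d\ge2$ there are a positive integer $e\le8Bdk$ and $A$-linear maps
\[
\iota:A^k\to A[x]/(x^e),\qquad\psi:A[x]/(x^e)\to A^k
\]
such that $\psi(\iota(s_1)\cdots\iota(s_d))=s_1*\cdots*s_d$ for all $s_1,\dots,s_d\in A^k$.
\end{Lemma}

\begin{proof}
Take a curve with marked sections $P_0,P,Q_1,\dots,Q_k$ and genus $g\le B(k+2)\le3Bk$. Put $b=k+2g$ and $e=db+1$. Then $e\le8Bdk$. By Lemma~\ref{lem:RR}\ref{RR:a}, evaluation at the $Q_j$ is a surjection $L(b)\to A^k$. Let $\iota$ be a linear section of it, followed by restriction to the divisor $eP$, whose ring of functions is $A[x]/(x^e)$. Since $db<e$, Lemma~\ref{lem:RR}\ref{RR:b} shows that evaluation $L(db)\to A^k$ at the $Q_j$ extends to a linear map $\psi$ on $A[x]/(x^e)$. The identity holds because restriction and evaluation are multiplicative.
\end{proof}

For monic polynomials $F_1,\dots,F_n\in\Z[x]$ put
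\[
\Delta(F_1,\dots,F_n):=\Bigl|\prod_iF_i(0)\prod_{i<j}\Res(F_i,F_j)\Bigr|.
\]
In any commutative ring in which this number is invertible, the polynomials $x,F_1,\dots,F_n$ are pairwise comaximal.

\begin{Lemma}\label{lem:polys}
Let $n\ge2$ and $W\ge1$, and let $u\ge2\log_2n+2$ be an integer. There are monic polynomials $F_1,\dots,F_n\in\Z[x]$ of degree $u$ such that $\Delta(F_1,\dots,F_n)$ is nonzero and prime to $W$.
\end{Lemma}

\begin{proof}
We have $u\ge4$. For every prime $p$, the number of monic irreducible polynomials of degree $u$ over $\F_p$ is at least
\[
\frac{p^u-2p^{u/2}}u\ge\frac{2^u}{2u}\ge2^{u/2-1}\ge n.
\]
Choose $n$ distinct ones for each prime $p\mid2W$, and lift them simultaneously to monic polynomials over $\Z$. Then $\Delta(F_1,\dots,F_n)$ is prime to $2W$, and in particular nonzero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a type $(n,t,r,k;d)$. We give two constructions, one for each term of the minimum. The first is the scheme of Chen and Cramer \cite{CC}, carried out over $A$ and with jets in place of values.

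\begin{Proposition}\label{prop:large}
There is a symmetric sharing over $A$ of size at most $6Bd(n+k)/\gamma$.
\end{Proposition}

\begin{proof}
Take a curve with marked sections $P_0,P_1,\dots,P_n,Q_1,\dots,Q_k$ and genus $g\le B(n+k+1)$. Then $2g+k\le5B(n+k)$. Put
\[
u:=\Bigl\lfloor\frac{d(2g+k)}\gamma\Bigr\rfloor+1,\qquad b:=ut+k+2g.
\]
As $\gamma\le n$, we have $u\le6Bd(n+k)/\gamma$. Let $L=L(b)$ and let $\sigma_j$ be evaluation at $Q_j$. Let $\tau_i$ be restriction to the divisor $uP_i$, with values in $A[x]/(x^u)\cong A^u$.

If $|I|\le t$, then $E=\sum_jQ_j+u\sum_{i\in I}P_i$ has degree at most $k+ut$. By Lemma~\ref{lem:RR}\ref{RR:a}, some element of $L$ has prescribed values at the $Q_j$ and vanishes on the $uP_i$ with $i\in I$. This is (P).

If $|J|\ge r$, then $E=u\sum_{i\in J}P_i$ has degree at least
\[
ur=dut+u\gamma>dut+d(2g+k)=db.
\]
By Lemma~\ref{lem:RR}\ref{RR:b}, there are linear forms $\theta_i$ on $A[x]/(x^u)$ such that $h(Q_j)=\sum_{i\in J}\theta_i(h|_{uP_i})$ for all $h\in L(db)$. Taking $h=f_1\cdots f_d$ gives (R), with the symmetric forms $\lambda_i(y_1,\dots,y_d)=\theta_i(y_1\cdots y_d)$.
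\end{proof}

In the second construction the curve is used only to encode the secrets, as in \cite{CCXY}. The encoded secrets are then shared by polynomial interpolation, following Shamir \cite{Shamir}.

\begin{Proposition}\label{prop:small}
Let $F_1,\dots,F_n\in\Z[x]$ be monic of degree $u\ge8Bd^2k/\gamma$, and assume that $\Delta:=\Delta(F_1,\dots,F_n)$ is nonzero. Then there is a symmetric sharing of size $u$ over $A':=A[1/\Delta]$.
\end{Proposition}

\begin{proof}
Take $e,\iota,\psi$ from Lemma~\ref{lem:RMFE} and extend scalars to $A'$. Then $u\gamma\ge de$. Put
\[
L:=\{(s,f)\in A'^k\oplus A'[x]\ :\ \deg f<e+ut,\ \ f\equiv\iota(s)\bmod x^e\}.
\]
This module is free of rank $k+ut$. Let $\sigma(s,f)=s$, and let $\tau_i(s,f)$ be the class of $f$ in $A'[x]/(F_i)\cong A'^u$.

The monic polynomials $x^e,F_1,\dots,F_n$ are pairwise comaximal over $A'$. Given $s$ and $I$ with $|I|\le t$, the Chinese remainder theorem provides $f$ of degree less than $e+u|I|$ which is congruent to $\iota(s)$ modulo $x^e$ and divisible by $F_i$ for $i\in I$. This is (P).

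Let $|J|\ge r$. Reduction is an isomorphism from the module of polynomials of degree less than $u|J|$ to $\prod_{i\in J}A'[x]/(F_i)$. Hence there are linear forms $\theta_i$ on $A'[x]/(F_i)$ such that every such polynomial $h$ satisfies
\[
\psi(h\bmod x^e)_j=\sum_{i\in J}\theta_i(h\bmod F_i).
\]
For $(s_1,f_1),\dots,(s_d,f_d)\in L$, the product $h=f_1\cdots f_d$ has degree less than $de+dut\le u\gamma+dut=ur$. Moreover $\psi(h\bmod x^e)=s_1*\cdots*s_d$. This gives (R), again with $\lambda_i(y_1,\dots,y_d)=\theta_i(y_1\cdots y_d)$.
\end{proof}

We can now conclude. Apply Corollary~\ref{cor:reduction} to the pairs $(m_1,1)$ and $(m_2,1)$, with the sharings of Proposition~\ref{prop:large}. Since $\varphi(m_1),\varphi(m_2)\le B$, we obtain a symmetric sharing over $\Z$ of size at most
\begin{equation}\label{eq:first}
12B^2d\,(k/\gamma+n/\gamma).
\end{equation}

Next let $u$ be the least integer which is at least $8Bd^2k/\gamma$ and at least $2\log_2n+2$. Then $u\le8Bd^2(k/\gamma+\log_2n)$. Lemma~\ref{lem:polys} with $W=1$ gives a family of polynomials of degree $u$; call its invariant $\Delta_1$. The same lemma with $W=\Delta_1$ gives a second family, whose invariant $\Delta_2$ is prime to $\Delta_1$. Every prime fails to divide one of $m_1,m_2$ and one of $\Delta_1,\Delta_2$. So the four numbers $m_\alpha\Delta_\beta$ have greatest common divisor $1$. By Proposition~\ref{prop:small} and Corollary~\ref{cor:reduction}, there is a symmetric sharing over $\Z$ of size at most
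\begin{equation}\label{eq:second}
4Bu\le32B^2d^2(k/\gamma+\log_2n).
\end{equation}
The smaller of \eqref{eq:first} and \eqref{eq:second} proves Theorem~\ref{thm:main} with $C=32B^2$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $d=2$ and $r=n-t$ the gap is $n-3t$. It is at least $3\varepsilon n$ in case \ref{cor:a} and at least $1$ in case \ref{cor:b}, so both follow from Theorem~\ref{thm:main}.

For \ref{cor:c} we split each player into several, as in \cite{CCCX}. By Theorem~\ref{thm:main} there is an absolute constant $c$ such that, for all $n_0\ge4$ and $t=\lfloor n_0/4\rfloor$, there is a symmetric sharing over $\Z$ of type $(n_0,t,n_0-t,n_0;2)$ and size $c$. Put $v=c(c+1)/2$. Given $n\ge4v$, take $n_0=\lfloor n/v\rfloor$.

Replace an old player with share $y=(y_1,\dots,y_c)$ by $v$ new players, who hold the $y_a$ and the sums $y_a+y_b$ for $a<b$. Add $n-vn_0$ further players whose share is $0$. Any $t$ new players hold linear functions of at most $t$ old shares, so (P) holds.

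A set of $n-t$ new players contains all the replacements of at least $n_0-t$ old players. A symmetric bilinear form on $\Z^c$ is an integral combination of the forms $y_ay'_a$ and
\[
y_ay'_b+y_by'_a=(y_a+y_b)(y'_a+y'_b)-y_ay'_a-y_by'_b.
\]
So (R) holds with $r=n-t$. Finally $k=n_0\ge t\ge n/(16v)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The following bounds are standard for linear secret sharing over a finite field; see \cite{CCX13}. We include the short argument in the present notation.

\begin{Proposition}\label{prop:lower}
A sharing of type $(n,t,r,k;d)$ over $\Z$ has size
\[
c\ge\max\{k/\gamma,\ \log_2(n/2\gamma)\}.
\]
\end{Proposition}

\begin{proof}
By Remark~\ref{rem:blackbox} we may work over $\F_2$. Let $|I|=t$. By Lemma~\ref{lem:secret}, the surjection $\sigma:L_I\to\F_2^k$ factors through $\gamma$ further shares. Hence $k\le c\gamma$.

Now let $|I|=t-1$, fix $s\ne0$, and choose $f$ uniformly in the affine space $\{f\in L_I:\sigma(f)=s\}$. For $i\notin I$, the affine map $\tau_i$ takes the value $0$ on this space, by (P). It therefore does so with probability at least $2^{-c}$. On the other hand, by Lemma~\ref{lem:secret}, each such $f$ satisfies $\tau_i(f)=0$ for at most $\gamma$ indices $i\notin I$. Taking expectations gives $(n-t+1)2^{-c}\le\gamma$. Since $t<n/d\le n/2$, we get $2^c\ge n/2\gamma$.
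\end{proof}

\section{Comments}\label{sec:comments}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} do not match when $n/\gamma$ tends to infinity more slowly than any power of $n$ and $k$ is small. For instance, in Corollary~\ref{cor:main}\ref{cor:a} the upper bound is $O(1/\varepsilon)$, whereas the lower bound for $k=1$ is of order $\log(1/\varepsilon)$. Over a fixed finite field the logarithmic order is attained for large $n$, because curves over an extension of degree $u$ can have a number of points per genus which is exponential in $u$. The curves of Section~\ref{sec:curves} have no such property, and we do not know the true order over $\Z$.

\medskip

Our result is an existence theorem. The Golod--Shafarevich inequality shows that the required coverings exist, but we give no polynomial time algorithm for finding them, and no bound for the entries of the resulting integer matrices. Explicit equations for a tower as in Theorem~\ref{thm:tower} would be a first step towards an efficient version of Theorem~\ref{thm:main}.

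\begin{thebibliography}{CCXY18}

\bibitem[ANP23]{ANP} B.~Applebaum, O.~Nir, B.~Pinkas, \emph{How to recover a secret with $O(n)$ additions}, CRYPTO 2023.

\bibitem[BGW88]{BGW} M.~Ben-Or, S.~Goldwasser, A.~Wigderson, \emph{Completeness theorems for non-cryptographic fault-tolerant distributed computation}, STOC 1988.

\bibitem[CCCX09]{CCCX} I.~Cascudo, H.~Chen, R.~Cramer, C.~Xing, \emph{Asymptotically good ideal linear secret sharing with strong multiplication over any fixed finite field}, CRYPTO 2009.

\bibitem[CCX12]{CCX12} I.~Cascudo, R.~Cramer, C.~Xing, \emph{The arithmetic codex}, IEEE Information Theory Workshop 2012.

\bibitem[CCX13]{CCX13} I.~Cascudo, R.~Cramer, C.~Xing, \emph{Bounds on the threshold gap in secret sharing and its applications}, IEEE Trans. Inform. Theory \textbf{59} (2013).

\bibitem[CCXY18]{CCXY} I.~Cascudo, R.~Cramer, C.~Xing, C.~Yuan, \emph{Amortized complexity of information-theoretically secure MPC revisited}, CRYPTO 2018.

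\bibitem[CC06]{CC} H.~Chen, R.~Cramer, \emph{Algebraic geometric secret sharing schemes and secure multi-party computations over small fields}, CRYPTO 2006.

\bibitem[Che26]{Chenal} P.~Chenal, \emph{A proper arithmetic surface with infinite \'etale fundamental group}, arXiv:2610.05972.

\bibitem[CDM00]{CDM} R.~Cramer, I.~Damg\aa rd, U.~Maurer, \emph{General secure multi-party computation from any linear secret-sharing scheme}, EUROCRYPT 2000.

\bibitem[CF02]{CF} R.~Cramer, S.~Fehr, \emph{Optimal black-box secret sharing over arbitrary abelian groups}, CRYPTO 2002.

\bibitem[CFIK03]{CFIK} R.~Cramer, S.~Fehr, Y.~Ishai, E.~Kushilevitz, \emph{Efficient multi-party computation over rings}, EUROCRYPT 2003.

\bibitem[CRX21]{CRX} R.~Cramer, M.~Rambaud, C.~Xing, \emph{Asymptotically-good arithmetic secret sharing over $\Z/p^\ell\Z$ with strong multiplication and its applications to efficient MPC}, CRYPTO 2021.

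\bibitem[CX20]{CX} R.~Cramer, C.~Xing, \emph{Blackbox secret sharing revisited: a coding-theoretic approach with application to expansionless near-threshold schemes}, EUROCRYPT 2020.

\bibitem[DF94]{DF} Y.~Desmedt, Y.~Frankel, \emph{Perfect homomorphic zero-knowledge threshold schemes over any finite abelian group}, SIAM J. Discrete Math. \textbf{7} (1994).

\bibitem[EH+23]{EHLXY} D.~Escudero, C.~Hong, H.~Liu, C.~Xing, C.~Yuan, \emph{Degree-$D$ reverse multiplication-friendly embeddings: constructions and applications}, ASIACRYPT 2023.

\bibitem[FW79]{FW} B.~Ferrero, L.~C.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979), 377--395.

\bibitem[FKV99]{FKV} G.~Frey, E.~Kani, H.~V\"olklein, \emph{Curves with infinite $K$-rational geometric fundamental group}, in: Aspects of Galois theory, Cambridge Univ. Press, 1999, 85--118.

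\bibitem[GM71]{GM} A.~Grothendieck, J.~P.~Murre, \emph{The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208, Springer, 1971.

\bibitem[KP26]{KP} T.~Keller, C.~Pagano, \emph{Golod--Shafarevich for arithmetic surfaces}, arXiv:2610.06461.

\bibitem[Mil80]{Milne} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Sha79]{Shamir} A.~Shamir, \emph{How to share a secret}, Comm. ACM \textbf{22} (1979), 612--613.

\bibitem[Ste26]{Steklov} B.~Steklov, \emph{Galois coinvariants and fundamental groups of arithmetic schemes}, arXiv:2610.16760.

\bibitem[Was97]{Washington} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
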